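\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb E}
\newcommand{\bL}{\mathbb L}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bK}{\mathbb K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ONE}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}

\title{Exact minimax rates for recovering images with edges\\ from a noisy Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

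\begin{abstract}
The minimax risk of recovering an image with a smooth edge from noisy observations of its Radon transform is determined up to constants, in every dimension and for all H\"older regularities $\alpha>1$ of the edge and $\beta>0$ of the smooth parts. For planar piecewise $C^2$ images the mean squared error is $\eps^{4/5}(\log 1/\eps)^{-2/5}$, which closes the gap left by Cand\`es and Donoho. In dimension three it is $\eps^{4/7}$, whereas the ideal risk of thresholding in any tight frame is at least of order $\eps^{1/2}$. Images with several edges, adaptation to unknown regularity and discrete fan beam data are also treated.
\end{abstract}

\section{Introduction}

The objects examined in tomography consist of regions of slowly varying density separated by sharp boundaries, and these boundaries carry much of the information of interest. In this paper we determine how accurately such an image on $\bR^d$ can be recovered from its Radon transform observed in white noise of level $\eps$.

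Kerkyacharian, Kyriazis, Le Pennec, Petrushev and Picard \cite{KKLPP} built a localized linear estimator on the singular value decomposition of the Radon transform and bounded its risk over Besov classes. A thresholded version followed in \cite{KLP}. Besov classes do not record the regularity of an edge. A function with a jump, such as the phantom used in these papers, has smoothness $1/2$ in $\bL^2$ however regular the edge is, and the bound of \cite{KKLPP} on the mean squared error is then $\eps^{1/d}$.

Cand\`es and Donoho \cite{CD} showed that the geometry of the edge can be exploited. For planar images which are $C^2$ apart from a $C^2$ edge, curvelet thresholding attains the exponent $4/5$, and no estimator does better than $\eps^{4/5}(\log 1/\eps)^{-2/5}$. Shearlets give $\eps^{4/5}\log(1/\eps)$ in the plane \cite{CEGL} and $\eps^{2/3}\log(1/\eps)$ for the X-ray transform in $\bR^3$ \cite{GL}. Convex edges are studied in \cite{GS,GZ}. For direct observations, edges of any regularity are well understood \cite{KorT,DLM}. For tomographic data we are not aware of matching bounds for any class of piecewise smooth images, nor of a determination of the exponent for general edges smoother than $C^2$ or for integrals over hyperplanes when $d\ge3$.

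We obtain the following answer. Suppose that the edge is $C^\alpha$, that the image is $C^\beta$ on each side of it, and put $\rho=\min(\alpha,\beta+1)$. Then the minimax mean squared error is of exact order
\[
\Big(\frac{\eps^2}{\log 1/\eps}\Big)^{\frac{\alpha}{2\alpha+1}}+\eps^{\frac{4\beta}{2\beta+3}}\quad (d=2),
\qquad
\eps^{2/\left(2+\frac{d-1}{\alpha}+\frac{d-2}{\rho}\right)}+\eps^{\frac{4\beta}{2\beta+2d-1}}\quad(d\ge3).
\]
No lower bound on the size of the jump or on the curvature is assumed. The theorem is proved for all operators which smooth by $\nu\ge1/2$ derivatives, so it also covers the X-ray transform and deconvolution.

Three features of the answer deserve mention. First, it lies below the ideal risk of thresholding in every tight frame, by a power of the logarithm in the plane and by a power of $\eps$ when $d\ge3$. Second, when $d\ge3$ and $\beta<\alpha-1$ the two regularities interact, because the smooth part of the image can hide a displacement of the edge. Third, the rate is strictly slower when several edges are allowed to touch, and we determine that rate as well.

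Our idea is to replace a discontinuous test function by a smooth one which acts in almost the same way on differences of two images. Ordinary smoothing at width $w$ makes an error of order $w$. We construct a \emph{substitute}, equally smooth, whose error is of order $w^\rho$, uniformly in the relative position of the two edges. An edge can therefore be located far more precisely than the resolution at which the data are used.

This effect is known in dimension one. It underlies subcell resolution \cite{Harten}, and Goldenshluger, Tsybakov and Zeevi \cite{GTZ} found the optimal rate for locating a change point under convolution when $\nu>1/2$, with a lower bound when $\nu=1/2$. We also borrow several general devices: estimation by a system of linear constraints \cite{Nem}, local treatment of boundary fragments \cite{KorT}, blocks of logarithmic size \cite{HKP,Cai}, and Lepski's method \cite{Lep}.

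Section 2 describes the model and the classes of images. In Section 3 we construct the substitutes and the estimator. Section 4 contains the main theorem, its proof, and the results on adaptation and thresholding. Section 5 treats discrete fan beam data. Two technical statements from Section 3 are proved in the appendix, Section 6.

\section{Radon transform and white noise model}

\subsection{Radon transform}

Let $B^d$ be the unit ball of $\bR^d$, $d\ge2$. Functions on $B^d$ are extended by zero, and $\|\cdot\|_{(s)}$ is the norm of the Sobolev space $H^s(\bR^d)$. As in \cite{KKLPP}, the Radon transform
\[
Rf(\theta,s)=\int_{\langle x,\theta\rangle=s}f(x)\,dx,\qquad \theta\in\bS^{d-1},\ s\in[-1,1],
\]
is regarded as a bounded operator from $\bL^2(B^d)$ to $\bL^2(d\mu)$, where $d\mu=(1-s^2)^{-(d-1)/2}\,d\theta\,ds$.

We work with any bounded operator $K$ from $\bL^2(B^d)$ to a Hilbert space $\bK$ such that, for some $\nu\ge1/2$,
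\begin{align}
\|f\|_{(-\nu)}&\le C\|Kf\| &&\text{for all } f\in\bL^2(B^d),\label{K1}\\
\|Kf\|&\le C\|f\|_{(-\nu)} &&\text{if } \supp f\subset\tfrac12B^d.\label{K2}
\end{align}
By \cite[Theorem II.5.1]{Nat}, the unweighted $\bL^2$ norm of $Rf$ is equivalent to $\|f\|_{(-(d-1)/2)}$. The weight is at least one and is bounded for $|s|\le1/2$, so $K=R$ satisfies these conditions with $\nu=(d-1)/2$. By the same theorem the X-ray transform, which integrates over lines, satisfies them with $\nu=1/2$ in every dimension. They also hold for convolution with a kernel whose Fourier transform is comparable in modulus to $(1+|\xi|)^{-\nu}$.

\subsection{Noisy observations}

We observe
\begin{equation}\label{model}
Y_\phi=\langle Kf,\phi\rangle+\eps W_\phi,\qquad \phi\in\bK,
\end{equation}
where $W$ is the centered Gaussian field with covariance $\langle\phi,\phi'\rangle$. The minimax risk over a class $\cF$ is
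\[
\cR_\eps(\cF)=\inf_{\hat f}\sup_{f\in\cF}\bE\|\hat f-f\|_2^2 .
\]
By \eqref{K1}, each $\psi\in H^\nu(\bR^d)$ determines a unique $\psi^\sharp$ in the closure of the range of $K$ with $\langle Kf,\psi^\sharp\rangle=\langle f,\psi\rangle$ for all $f$. We write
\begin{equation}\label{Ypsi}
Y[\psi]=Y_{\psi^\sharp}=\langle f,\psi\rangle+\eps W_{\psi^\sharp},\qquad \|\psi^\sharp\|\le C\|\psi\|_{(\nu)} .
\end{equation}

\subsection{Images with edges}

For $s=k+t$ with $k$ an integer and $0<t\le1$, let $\|g\|_{C^s}$ be the largest of the sup norms of the derivatives of $g$ of order at most $k$ and of the $t$-H\"older seminorms of those of order $k$. Fix $\alpha>1$, $\beta>0$, $M\ge1$ and an integer $m\ge1$.

A \emph{domain} is a set $G=\{\Phi>0\}\subset\bR^d$, where $\|\partial_i\Phi\|_{C^{\alpha-1}}\le M$ for all $i$ and $|\nabla\Phi|\ge1/M$ on $\{\Phi=0\}$. Its \emph{edge} is $\partial G$, which may be empty or disconnected. A \emph{configuration} is a list of at most $m$ domains $G_i$. Its \emph{cells} are the intersections obtained by choosing, for each $i$, either $G_i$ or its complement. The empty list has the single cell $\bR^d$.

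\begin{definition}
The class $\cF_m=\cF_m(\alpha,\beta,M)$ consists of the functions
\[
f=\sum_E g_E\ONE_E,\qquad \|g_E\|_{C^\beta(\bR^d)}\le M,
\]
which vanish outside $B^d$, the sum being over the cells of a configuration. The subclass $\cF_m^\times$ is defined by the further condition that, for $i\ne j$ and $0<t\le1$, the points of $2B^d$ within distance $t$ of both $\partial G_i$ and $\partial G_j$ form a set of measure at most $Mt^2$.
\end{definition}

Thus $\cF_1\subset\cF_m^\times\subset\cF_m$. The class $\cF_1$ is the usual class of cartoon images. The class $\cF_m^\times$ allows transversal crossings, hence corners, occlusions and overlapping ellipses. In $\cF_m$ the relative position of the edges is arbitrary.

Throughout, $\eps$ is sufficiently small and
\[
L=\log(1/\eps),\qquad \kappa=\frac{d-1}{\alpha},\qquad \rho_*=\min(\alpha,\beta+1).
\]
Positive constants $c$, $C$, and those implicit in $\asymp$, depend only on $d,K,m,\alpha,\beta,M$. In the upper bounds they are locally uniform in $(\alpha,\beta)$.

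We write $\Sigma_t$ for the closed $t$-neighborhood of a set $\Sigma$. The implicit function theorem provides $t_0>0$ with the following property.
\begin{itemize}
\item[(G)] Let $x_0\in\partial G$, and let the unit vector $e$ have scalar product at least $d^{-1/2}$ in modulus with the unit normal at $x_0$. Write $x=x_0+y+se$ with $y\perp e$. There is a function $\gamma$ on $\{|y|\le t_0\}$, with $\|\gamma\|_{C^\alpha}\le C$ and with graph contained in $\partial G$, such that $G$ coincides in $B(x_0,t_0)$ with $\{s<\gamma(y)\}$ or with $\{s>\gamma(y)\}$.
\end{itemize}
Consequently, if $\Sigma$ is a union of at most $2m$ edges, then
\begin{equation}\label{tube}
|\Sigma_t\cap B(x,l)|\le Ctl^{d-1},\qquad t>0,\quad 0<l\le2 .
\end{equation}

\subsection{Wavelets}

Fix an integer $N\ge\max(\alpha,\beta,\nu)+1$ and an orthonormal basis $\{\varphi_\lambda\}$ of compactly supported $C^N$ wavelets on $\bR^d$, with vanishing moments up to degree $N$ \cite{Meyer}. Each $\varphi_\lambda$ has a \emph{size} $l_\lambda\in\{1,\frac12,\frac14,\dots\}$ and is supported in a cube of side $Cl_\lambda$. The scaling functions of size one are included in the basis. For $l<1$ let $P_l$ be the projector on the span of the $\varphi_\lambda$ with $l_\lambda>l$, which is also spanned by the scaling functions of size $l$. We have
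\begin{equation}\label{sob}
\|\psi\|_{(s)}^2\asymp\sum_t t^{-2s}|\psi|_t^2,\qquad |\psi|_t^2=\sum_{l_\lambda=t}\langle\psi,\varphi_\lambda\rangle^2,\qquad |s|<N .
\end{equation}
Let $\cT$ be the set of all sums $\sum c_\lambda\varphi_\lambda$ with $|c_\lambda|\le M_1l_\lambda^{\beta+d/2}$, where $M_1$ is so large that $\cT$ contains every $g$ with $\|g\|_{C^\beta}\le M$. Each $g\in\cT$ satisfies $\|g\|_\infty\le C$ and $\|g-P_lg\|_\infty\le Cl^\beta$. On any ball of radius $t\le1$ it is within $Ct^\beta$ of a polynomial of degree less than $N$, as one sees by applying Taylor's formula to the wavelets of size greater than $t$.

\section{Estimators built upon smooth substitutes}

\subsection{The general idea}

Suppose that two images are both compatible with the data, and let $u$ be their difference. By \eqref{Ypsi} we know that $\langle u,\psi\rangle$ is small for smooth $\psi$. We would like to take $\psi=u$, but a function with a jump does not belong to $H^\nu$.

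We shall find $\psi$ which varies at a scale $w$ near the edges and satisfies $\langle u,\psi\rangle=\|u\|_2^2+O(w^\rho)$. Its Sobolev norm is about $w^{1/2-\nu}$. If edges are described to accuracy $r$, there are about $\exp(r^{-\kappa})$ such functions to consider. The three errors are balanced when
\[
r=w^\rho=\eps\, w^{1/2-\nu}r^{-\kappa/2}.
\]
For $\nu=1/2$ the noise does not depend on $w$. We can then average over about $L$ scales, which divides the variance by $L$. The rest of this section makes this outline precise.

\subsection{Construction of the substitutes}

\subsubsection{Polynomial edges}

The point of the next lemma is that its constant does not depend on the two graphs, which may cross, touch, or be arbitrarily close.

\begin{lemma}\label{lem:key}
Let $T\ge1$ and $Z=\{(y,s)\in\bR^{d-1}\times\bR:|y|<2,\ |s|<T+2\}$. Let $\gamma,\gamma'$ be polynomials in $y$ of degree at most $N$, bounded in modulus by $T$ for $|y|\le2$. Let $U$ be the space of functions on $Z$ of the form
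\[
u=p_0+p_1\ONE_{\{s<\gamma\}}+p_2\ONE_{\{s<\gamma'\}},
\]
with polynomials $p_i$ of degree at most $N$. Let $E$ be one of the sets $Z$, $Z\cap\{s<\gamma\}$, $Z\cap\{s<\gamma'\}$. For every $N$ times continuously differentiable $\phi$ on $\overline Z$ there is $\psi\in C_c^\infty(Z)$ such that
\[
\int_Zu\psi=\int_Eu\phi\quad\text{for all }u\in U,\qquad \|\psi\|_{C^N}\le C(d,N,T)\|\phi\|_{C^N}.
\]
\end{lemma}

\begin{proof}
Put $\|u\|_*=\sup\{|\int u\psi|:\psi\in C_c^\infty(Z),\ \|\psi\|_{C^N}\le1\}$. The functionals in this supremum form a convex symmetric subset of the finite dimensional space $U^*$. Its closure is the dual unit ball, so it contains the open dual unit ball. It is therefore enough to prove
\begin{equation}\label{keyineq}
\Big|\int_Eu\phi\Big|\le C\|\phi\|_{C^N}\|u\|_*,\qquad u\in U .
\end{equation}

Write $u=u_0+u_1$, where
\[
u_0=p_0+(p_1+p_2)\ONE_{\{s<\gamma\}},\qquad u_1=p_2\,(\ONE_{\{s<\gamma'\}}-\ONE_{\{s<\gamma\}}).
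\]
We have $u=p_0$ on $Z\cap\{s>T\}$ and $u=p_0+p_1+p_2$ on $Z\cap\{s<-T\}$. Since all norms on polynomials of bounded degree are equivalent, $|u_0|\le C\|u\|_*$ on $Z$. Hence $\|u_1\|_*\le C\|u\|_*$, and only $\int_Eu_1\phi$ remains to be bounded.

The moments
\[
\pi_j(y)=\int_{\gamma(y)}^{\gamma'(y)}p_2(y,s)\,s^j\,ds,\qquad 0\le j\le N,
\]
are polynomials in $y$ of degree bounded in terms of $N$. Test $u_1$ against $\eta(y)s^j\zeta(s)$, where $\zeta$ is a fixed cut-off equal to one on $[-T,T]$ and $\eta\in C_c^\infty(\{|y|<2\})$. This gives $|\int\pi_j\eta|\le C\|\eta\|_{C^N}\|u\|_*$. Equivalence of norms yields $|\pi_j(y)|\le C\|u\|_*$ for $|y|\le2$.

Fix $y$ with $\gamma(y)\ne\gamma'(y)$ and let $I$ be the open interval between these two numbers. The function $\ONE_E(y,\cdot)$ is constant on $I$. Let $q$ be the orthogonal projection in $\bL^2(I)$ of $\phi(y,\cdot)$ on the polynomials of degree at most $N$. The difference $\phi(y,\cdot)-q$ is orthogonal to these polynomials, so it has at least $N+1$ zeros in $I$. Thus $q$ is a Lagrange interpolant of $\phi(y,\cdot)$. By Newton's formula its coefficients are bounded by $C\|\phi\|_{C^N}$, \emph{however short $I$ is}. Since $p_2(y,\cdot)$ has degree at most $N$,
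\[
\Big|\int_Ip_2\phi\,ds\Big|=\Big|\int_Ip_2\,q\,ds\Big|\le C\|\phi\|_{C^N}\max_j|\pi_j(y)|\le C\|\phi\|_{C^N}\|u\|_* .
\]
Integration in $y$ proves \eqref{keyineq}.
\end{proof}

\subsubsection{General edges}

Consider a pair of configurations. Let $\cE$ be the list of the cells of the first followed by the cells of the second, and let $\Sigma$ be the union of all the edges. The pair is \emph{simple} if each configuration has at most one domain. Its \emph{exponent} is $\rho=\rho_*$ if it is simple and $\rho=1$ otherwise.

A \emph{difference} is a function $u=\sum_{E\in\cE}g_E\ONE_E$ with $g_E\in\cT$. An \emph{atom of size $l$} is a function $v=\sum_{E\in\cE}a_E\ONE_E$, where the $a_E$ are $N$ times continuously differentiable, are supported in a common ball of radius $Cl$, and satisfy $|\partial^ja_E|\le Cl^{-|j|}$ for $|j|\le N$.

\begin{proposition}\label{prop:sub}
Let $v$ be an atom of sufficiently small size $l$, and let $0<w\le l$. There is an $N$ times continuously differentiable function $S_wv$ with the following properties.
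\begin{enumerate}
\item[(i)] $|\partial^jS_wv|\le Cw^{-|j|}$ for $|j|\le N$. Moreover $S_wv=v$ except at points within distance $17w$ of both $\Sigma$ and $\bigcup_E\supp a_E$.
\item[(ii)] If the pair is simple, then $|\langle u,v-S_wv\rangle|\le Cl^{d-1}w^{\rho_*}$ for every difference $u$.
\item[(iii)] If the pair is not simple, then $|v-S_wv|\le\ONE_{\Sigma_w}\sum_E|a_E|$.
\end{enumerate}
\end{proposition}

\begin{proof}
If the pair is not simple, take $S_wv=\sum_Ea_E\,(\ONE_E*\eta_w)$, where $\eta_w$ is a standard nonnegative mollifier supported in $B(0,w)$.

Let the pair be simple. Take a smooth partition of unity $\{\chi_z\}$, indexed by a lattice of mesh $cw$, with $\supp\chi_z\subset B(z,w)$ and $|\partial^j\chi_z|\le Cw^{-|j|}$. We define $S_wv=\sum_z\psi_z$. If $B(z,w)$ misses $\Sigma$ or $\bigcup_E\supp a_E$, put $\psi_z=\chi_zv$. By \eqref{tube} at most $C(l/w)^{d-1}$ points $z$ remain. For each of them $B(z,w)$ contains a point $x_0$ of one edge. We choose a unit vector $e$ and use the coordinates $x=z+w(y+se)$.

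If no second edge meets $B(z,5w)$, let $e$ be the normal at $x_0$ and take $T=2$. The cylinder $Z$ then lies in $B(z,5w)$, and the first edge is a graph of height at most $1+o(1)$ over $|y|\le2$, as $w\to0$. In this case we use Lemma~\ref{lem:key} with $\gamma'=\gamma$. If the second edge meets $B(z,5w)$ at $x_0'$, choose $e$ at an angle at most $\pi/4$ with the normal lines at $x_0$ and $x_0'$. By (G) both edges are graphs of slope at most $1+o(1)$, hence of height at most $12+o(1)$ over $|y|\le2$. We take $T=13$, and $Z$ lies in $B(z,16w)$.

In these coordinates each graph is within $Cw^{\alpha-1}$ of its Taylor polynomial. Replacing the graphs by these polynomials turns $\chi_zv$ into a function $\tilde v$ with $\|\chi_zv-\tilde v\|_{\bL^1(Z)}\le Cw^{\alpha-1}$. The function $\tilde v$ is a sum of three terms $\phi\ONE_E$ as in Lemma~\ref{lem:key}, with $\|\phi\|_{C^N}\le C$. Let $\psi_z$ be the sum of the three functions given by the lemma. Then (i) holds, and $\int\tilde u\psi_z=\int\tilde u\tilde v$ for all $\tilde u\in U$.

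Given a difference $u$, replace the graphs in the same way and replace each $g_E$ by a polynomial within $Cw^\beta$ of it. This gives $\tilde u\in U$ with $\|u-\tilde u\|_{\bL^1(Z)}\le C(w^{\alpha-1}+w^\beta)\le Cw^{\rho_*-1}$. All the functions involved are bounded. Returning to the original coordinates, we get $|\langle u,\chi_zv-\psi_z\rangle|\le Cw^{d+\rho_*-1}$. Summation over $z$ gives (ii).
\end{proof}

The next proposition, proved in the appendix, gives the cost of testing against a substitute.

\begin{proposition}\label{prop:norm}
In the setting of Proposition~\ref{prop:sub},
\begin{equation}\label{norm1}
\|S_wv\|_{(\nu)}^2\le
\begin{cases}Cl^{d-1}w^{1-2\nu},&\nu>1/2,\\ Cl^{d-1}\log(2l/w),&\nu=1/2.\end{cases}
\end{equation}
Suppose in addition that $|v|\le V+Cl^\beta$ for some nonnegative $V\in\bL^2$. If $\psi$ is the average of $S_wv$ over $w=w_1,2w_1,\dots,2^{n-1}w_1\le l$, then
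\begin{equation}\label{norm2}
\|\psi\|_{(1/2)}^2\le C\Big(\frac{l^{d-1}}n+\frac{\|V\|_2^2}{w_1}+l^{d-1+\beta}\log\frac{2l}{w_1}\Big).
\end{equation}
\end{proposition}

\subsection{The estimator}\label{sec:est}

The estimator depends on a target accuracy $r$, with $\eps\le r\le\eps^c$, and on a large constant $A$. Choose powers of two $h$, $l_0$, and define $l_1$, $\tau$, by
\[
h\asymp r^{1/\alpha}L^{1/(d-1)},\qquad l_0\asymp r^{1/(2\beta)},\qquad l_1=\min(h,l_0),\qquad \tau=A\eps\sqrt L .
\]

\subsubsection{Windows and candidate edges}

A \emph{window} is a dyadic cube $Q$ of side $h$ which meets $B^d$. Let $0\le\chi_Q\le1$ be a smooth cut-off, supported in a ball of radius $Ch$, with $|\partial^j\chi_Q|\le Ch^{-|j|}$. We require it to equal one on $Q$ and on the support of every scaling function of size at most $h$ whose support meets $Q$. Let $Q^*$ be a ball of radius $Ch$ containing the $17h$-neighborhood of $\supp\chi_Q$. The side $h$ is chosen so that the following lemma, also proved in the appendix, holds.

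\begin{lemma}\label{lem:net}
There is a set $\cN_Q$ of at most $\eps^{-C}$ domains such that, for every domain $G$ whose edge meets $Q^*$, some $\tilde G\in\cN_Q$ satisfies $(G\triangle\tilde G)\cap Q^*\subset(\partial\tilde G)_r$.
\end{lemma}

A configuration whose domains belong to $\cN_Q$ is called a \emph{candidate}.

\subsubsection{Test functions}

For $g\in\cT$, expand $P_hg$ in the orthonormal scaling functions of size $h$, keep those whose support meets $\supp\chi_Q$, and round their coefficients to multiples of $h^{d/2}l_1^\beta$. Call the result $\bar g$. It has at most $\eps^{-C}$ possible values, and $|\bar g-P_hg|\le Cl_1^\beta$ on $\supp\chi_Q$.

For each pair of candidates, with exponent $\rho$, put $w_0=r^{1/\rho}$. Note that $r\le w_0\le h$. We attach a test function to each atom of the following two kinds.
\begin{itemize}
\item \emph{Coarse atoms} $v=\chi_Q\sum_E\bar g_E\ONE_E$, with $g_E\in\cT$. They have size $h$. The test function is $S_{w_0}v$, unless $\nu=1/2$ and the pair is simple. In that case it is the average of $S_wv$ over all $w=2^i\sqrt{rw_0}\le w_0$, $i\ge0$.
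\item \emph{Fine atoms} $v=l^{d/2}\chi_Q\varphi_\lambda\ONE_E$, of size $l=l_\lambda\in(l_0,h]$. The test function is $v$ itself if the supporting cube of $\varphi_\lambda$ misses $\Sigma$. Otherwise it is $S_wv$, with
\begin{equation}\label{wl}
w=w_0^{1-\vartheta}\,l,\qquad\text{where } l=l_0^\vartheta,\quad 0<\vartheta<1 .
\end{equation}
\end{itemize}
Let $\cD_Q$ be the set of all these test functions. They are supported in $Q^*$, and their total number over all windows is at most $\eps^{-C}$, with $C$ independent of $A$.

\subsubsection{Local fits}

A \emph{fit} in $Q$ is a function $F=\sum_Eg_E\ONE_E$ with the following properties. The sum is over the cells of a candidate, each $g_E\in\cT$ involves only wavelets which meet $Q^*$ and have $l_\lambda^\beta\ge\eps$, and
\begin{equation}\label{fit}
|Y[\psi]-\langle F,\psi\rangle|\le\tau\|\psi\|_{(\nu)}+A\int_{\Gamma_r}|\psi|\qquad\text{for all }\psi\in\cD_Q ,
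\end{equation}
where $\Gamma$ is the union of the edges of the candidate. If fits exist, let $F_Q$ be one with the fewest domains. To be definite, take the first such candidate in a fixed order and the coefficient vector of least norm.

Where no edge is detected we use a wavelet estimator of the kind introduced in \cite{Don}:
\[
\tilde f=\sum_{l_\lambda>l_0}Y[\varphi_\lambda]\,\varphi_\lambda+\sum_{h<l_\lambda\le l_0}Y[\varphi_\lambda]\,\ONE_{\{|Y[\varphi_\lambda]|>\tau\|\varphi_\lambda\|_{(\nu)}\}}\,\varphi_\lambda .
\]
Only wavelets meeting $B^d$ are used, and the second sum may be empty. Finally, on each window put
\[
\hat f=\begin{cases}F_Q&\text{if $F_Q$ exists and has at least one domain},\\ \tilde f&\text{otherwise}.\end{cases}
\]
We truncate $\hat f$ to $[-M,M]$ and set it to zero outside $B^d$. This can only reduce the error.

\section{The risk of the estimator}

\subsection{Minimax rates}

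For $\rho\ge1$ put $\eps_\rho=\eps/\sqrt L$ if $\nu=1/2$ and $\rho>1$, and $\eps_\rho=\eps$ otherwise. Define
\[
\delta_\eps(\rho)=\eps_\rho^{\,2/(2+\kappa+(2\nu-1)/\rho)},\qquad
r_\eps(\rho)=\max\Big\{\delta_\eps(\rho),\ \eps^{\frac{4\beta}{2\beta+2\nu+d}}\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\alpha>1$, $\beta>0$, $M\ge1$, and let $K$ satisfy \eqref{K1} and \eqref{K2} with $\nu\ge1/2$. As $\eps\to0$ the following hold.
\begin{enumerate}
\item $\cR_\eps(\cF_1)\asymp r_\eps(\rho_*)$.
\item If $(\nu-\frac12)(1-\frac1{\rho_*})<\frac1\alpha$, in particular if $\nu=\frac12$, then $\cR_\eps(\cF_m^\times)\asymp r_\eps(\rho_*)$ for every $m$.
\item If $m>(2\nu+3)/4$, then $\cR_\eps(\cF_m)\asymp r_\eps(1)$.
\end{enumerate}
In each case the rate is attained by the estimator of \S\ref{sec:est}, with $r$ equal to the rate and $A$ large enough.
\end{theorem}

\noindent\textit{Remarks.}
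\begin{itemize}
\item For $\alpha=\beta=2$ the rates are as follows.
\[
\begin{array}{l|c|c}
&\cF_1\text{ and }\cF_m^\times&\cF_m,\ m\ge2\\ \hline
\text{Radon transform, } d=2&\eps^{4/5}L^{-2/5}&\eps^{4/5}\\
\text{X-ray transform, } d=3&\eps^{2/3}L^{-1/3}&\eps^{2/3}\\
\text{Radon transform, } d=3&\eps^{4/7}&\eps^{1/2}
\end{array}
\]
The first entry shows that the lower bound of \cite{CD} is the true order.

\item The interaction between $\alpha$ and $\beta$ does occur. For the Radon transform with $d=3$, $\alpha=4$, $\beta=2$, the rate is $\eps^{12/17}$. This is slower than the rate $\eps^{8/11}$ for the same edges when $\beta\ge3$, and slower than the rate $\eps^{8/9}$ for $C^2$ images without edges. Setting formally $\kappa=0$ and $\rho=\beta+1$ in $\delta_\eps(\rho)$ gives the one-dimensional change point bounds of \cite{GTZ}.

\item When the maximum defining $r_\eps(\rho)$ is $\delta_\eps(\rho)$, this is also the exact order of the minimax value of $\bE\|\hat f-f\|_p^p$ for $2\le p<\infty$. Indeed $\hat f-f$ is bounded, and the perturbations of the edges in \S\ref{sec:lower} satisfy $\|u_i\|_p^p\asymp\|u_i\|_2^2$.

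\item For each candidate, \eqref{fit} is a system of linear inequalities in the wavelet coefficients. Once the test functions are tabulated, $\hat f$ is obtained from polynomially many such systems of polynomial size in $1/\eps$. The exponents are large, and we do not propose $\hat f$ as a practical algorithm.

\item The upper bound in part 3 holds for all $m$. For the Radon transform the condition on $m$ is $d<4m-2$, so parts 1 and 3 settle $\cF_m$ for every $m$ when $d\le5$. We do not know the rate over $\cF_m$ for $2\le m\le(2\nu+3)/4$, nor over $\cF_m^\times$, $m\ge2$, outside the range of part 2.
\end{itemize}

\subsection{Proof of the upper bounds}

Let $r$ be the rate in the case considered. For use in Section 5 we allow the drift $Kf$ in \eqref{model} to be replaced by $Kf+\Delta$, where $\Delta$ is deterministic and
\begin{equation}\label{Delta}
\|\Delta\|\le C\eps\sqrt L .
\end{equation}
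We shall prove that
\begin{equation}\label{prob}
\mathbb P\big(\|\hat f-f\|_2^2>Cr\big)\le\eps^2 .
\end{equation}
This suffices, because $\hat f-f$ is bounded and $r\ge\eps$.

For $\rho\in\{1,\rho_*\}$ put
\[
D_\rho=\eps_\rho\,r^{-\kappa/2-(\nu-1/2)/\rho}.
\]
Then $D_\rho\le r$ if and only if $\delta_\eps(\rho)\le r$, and $D_{\rho_*}\le D_1$. So $D_{\rho_*}\le r$ in all three cases, and $D_1\le r$ in the third. The choices of $h$ and $l_0$ give
\begin{equation}\label{rel}
\tau h^{-(d-1)/2}\asymp\eps r^{-\kappa/2},\qquad \eps\le Cl_0^{\beta+\nu+d/2}.
\end{equation}

\subsubsection{Two fits are close}

\begin{proposition}\label{prop:window}
Let $u$ be the difference of two fits in $Q$, let $\rho$ be the exponent of their pair of candidates, and put $X=h^{1-d}\int\chi_Qu^2$. Then
\[
X\le C(r+D_\rho)\quad\text{if }\nu>1/2,\qquad X\le C(r+D_\rho^2/r)\quad\text{if }\nu=1/2 .
\]
\end{proposition}

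\begin{proof}
Write $D=D_\rho$ and $u=\sum g_E\ONE_E$. Expanding each $g_E$ gives
\[
\chi_Qu=v_0+\sum_v c_v\,v+\chi_Q\,e .
\]
Here $v_0=\chi_Q\sum\bar g_E\ONE_E$ is a coarse atom, the sum is over fine atoms, $|c_v|\le Cl^\beta$ for an atom of size $l$, and $|e|\le Cl_1^\beta\le C\sqrt r$. We take the scalar product with $u$ and divide by $h^{d-1}$. The left side becomes $X$, and we bound the contribution of each term on the right. That of $e$ is at most $C\sqrt{Xr}$.

For an atom $v$ with test function $\psi$, the constraints \eqref{fit} give
\[
|\langle u,v\rangle|\le|\langle u,v-\psi\rangle|+2\tau\|\psi\|_{(\nu)}+2A\int_{\Sigma_r}|\psi| .
\]
We call these the bias, noise and tube terms. The test functions are bounded, and those of the fine atoms of a given size have bounded overlap. Since $|\Sigma_r\cap Q^*|\le Ch^{d-1}r$, all tube terms together contribute at most $Cr(1+\sum_ll^\beta)\le Cr$.

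\smallskip\noindent\emph{The coarse atom.} By Proposition~\ref{prop:sub}, and because $u$ is bounded, the bias contributes at most $Cw_0^\rho=Cr$. If $\nu>1/2$, then by \eqref{norm1} and \eqref{rel} the noise contributes at most $C\eps r^{-\kappa/2}w_0^{1/2-\nu}=CD$.

If $\nu=1/2$, we use $|v_0|\le\chi_Q|u|+Ch^\beta$ and apply \eqref{norm2} with $V=\chi_Q|u|$, for which $\|V\|_2^2\le h^{d-1}X$. Since $h^\beta L\le C/L\le C/n$, the noise contributes at most
\[
C\eps r^{-\kappa/2}\big(n^{-1/2}+\sqrt{X/w_1}\big).
\]
For a pair which is not simple, $n=1$, $w_1=r$ and $\eps r^{-\kappa/2}=D$. For a simple pair, $n\asymp L$, $w_1=\sqrt{rw_0}\ge Lr$ and $\eps r^{-\kappa/2}=D\sqrt L$. In both cases the contribution is at most $CD(1+\sqrt{X/r})$.

\smallskip\noindent\emph{Fine atoms whose cube misses $\Sigma$.} There are at most $C(h/l)^d$ of size $l$. They have no bias, and $\|v\|_{(\nu)}\le Cl^{d/2-\nu}$. With $l=l_0^\vartheta$, their noise contributes at most
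\[
Ch\sqrt L\,\eps l^{\beta-\nu-d/2}=Ch\sqrt L\,\eps^{1-\vartheta}\big(\eps l_0^{\beta-\nu-d/2}\big)^\vartheta\le Ch\sqrt L\,r ,
\]
by \eqref{rel} and $\eps\le r$. There are at most $CL$ sizes, so the total is at most $Cr$.

\smallskip\noindent\emph{Fine atoms whose cube meets $\Sigma$.} There are at most $C(h/l)^{d-1}$ of size $l$. From \eqref{wl} and $r^\vartheta\asymp l^{2\beta}$ we get
\[
w^\rho=r^{1-\vartheta}l^\rho\asymp r\,l^{\rho-2\beta}.
\]
For a simple pair their bias contributes at most $Cl^\beta w^{\rho_*}\le Cr\,l^{\rho_*-\beta}$. Fine atoms exist only if $l_0<h$, which for small $\eps$ forces $\alpha\ge3\beta/2$. Hence $\rho_*-\beta\ge\min(\beta/2,1)$, and the sum over $l$ is at most $Cr$.

For other pairs, Proposition~\ref{prop:sub}(iii) bounds $\sum|c_v||v-S_wv|$, taken over these atoms of size $l$, by $Cl^\beta\chi_Q\ONE_{\Sigma_w}$. By the Cauchy--Schwarz inequality their bias contributes at most $Cl^\beta\sqrt{Xw}\le C\sqrt{Xrl}$. The sum over $l$ is at most $C\sqrt{Xr}$.

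In both cases, by \eqref{norm1} and \eqref{rel}, the noise at size $l$ contributes at most
\begin{align*}
CL\,\eps\,l^{\beta-(d-1)/2}w^{1/2-\nu}
&=CL\big(\eps w_0^{1/2-\nu}\big)^{1-\vartheta}\big(\eps l_0^{\beta-\nu-d/2+1}\big)^{\vartheta}\\
&\le CL^{3/2}\big(r^{\kappa/2}D\big)^{1-\vartheta}(l_0r)^\vartheta\le CL^{3/2}r^{c}(r+D).
\end{align*}
The sum over the sizes is at most $C(r+D)$.

\smallskip
Altogether $X\le C(r+D+\sqrt{Xr})$, with the additional term $CD\sqrt{X/r}$ when $\nu=1/2$. The proposition follows.
\end{proof}

\subsubsection{The wavelet estimator}

By \eqref{Ypsi}, \eqref{Delta} and a union bound, if $A$ is large enough then with probability at least $1-\eps^2/2$
\begin{equation}\label{good}
|Y[\psi]-\langle f,\psi\rangle|\le\tfrac12\tau\|\psi\|_{(\nu)}
\end{equation}
for all $\psi\in\bigcup_Q\cD_Q$ and all wavelets used in $\tilde f$.

The wavelets of size greater than $l_0$ which meet $B^d$ span a space of dimension at most $Cl_0^{-d}$, on which $\|\psi^\sharp\|\le Cl_0^{-\nu}\|\psi\|_2$. By the tail bound for a chi-square variable, with probability at least $1-\eps^2/2$ their squared coefficient errors add up to at most
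\[
Cl_0^{-2\nu}\big(\|\Delta\|^2+\eps^2l_0^{-d}\big)\le Cl_0^{2\beta}\le Cr .
\]
From now on we work on the intersection of these two events.

For $h<l_\lambda\le l_0$, \eqref{good} bounds the error of the thresholded coefficient by a constant times $\min(|\langle f,\varphi_\lambda\rangle|,\tau l_\lambda^{-\nu})$. The wavelets whose cube misses the edges of $f$ contribute at most $C\sum_{l\le l_0}l^{2\beta}\le Cr$ to the squared error. The others contribute at most
\[
C\sum_{l>h}l^{1-d}\tau^2l^{-2\nu}\le C\eps^2r^{-\kappa}h^{-2\nu}\le CLr^2/h\le Cr .
\]
Here we used $D_{\rho_*}\le r$, $r^{1/\rho_*}\le h$ and $\alpha>1$. Thus
\begin{equation}\label{pilot}
\|\tilde f-P_{l_1}f\|_2^2\le Cr .
\end{equation}

\subsubsection{Summation over the windows}

Let $n_Q$ be the number of edges of $f$ which meet $Q^*$. The indicators of the other domains are constant on $Q^*$. Replace the $n_Q$ domains by their approximations from Lemma~\ref{lem:net}, and truncate the wavelet expansions of the smooth parts as in the definition of a fit. This gives a function $F^\circ$ with
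\[
|f-F^\circ|\le C\eps+C\ONE_{\Gamma_r}\quad\text{on }Q^*,
\]
where $\Gamma$ is the union of the new edges. By \eqref{good} and $\|\psi\|_1\le\|\psi\|_{(\nu)}$ for $\psi\in\cD_Q$, the function $F^\circ$ is a fit when $A$ is large enough. Hence $F_Q$ exists and has at most $n_Q$ domains. Proposition~\ref{prop:window}, applied to $F^\circ-F_Q$, gives
\begin{equation}\label{local}
\int\chi_Q(f-F_Q)^2\le Ch^{d-1}X_Q ,
\end{equation}
where we may take $X_Q=r$ if $n_Q\le1$, and also for every window in case 3. In case 2, comparing $D_1$ with $D_{\rho_*}\le r$, we may take
\[
X_Q=L\,r^{1-(\nu-1/2)(1-1/\rho_*)}\qquad\text{if } n_Q\ge2 .
\]

If $F_Q$ has a domain, \eqref{local} bounds the squared error on $Q$. Otherwise $\tilde f$ is used, and by \eqref{pilot} we need only bound $f-P_{l_1}f$ on $Q$. If $n_Q=0$, then $f$ agrees on $Q^*$ with an element of $\cT$, and $\|f-P_{l_1}f\|^2_{\bL^2(Q)}\le Ch^dr$. If $n_Q\ge1$, we use that $F_Q\in\cT$ and that the values of $P_{l_1}g$ on $Q$ depend only on the values of $g$ where $\chi_Q=1$. This gives
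\[
\|f-P_{l_1}f\|^2_{\bL^2(Q)}\le Ch^dl_1^{2\beta}+C\int\chi_Q(f-F_Q)^2\le Ch^{d-1}X_Q .
\]
Consequently
\[
\|\hat f-f\|_2^2\le Cr+Ch^{d-1}\sum_{Q:\,n_Q\ge1}X_Q .
\]
By \eqref{tube} at most $Ch^{1-d}$ windows have $n_Q\ge1$. This proves \eqref{prob} in cases 1 and 3. In case 2, at most $Ch^{2-d}$ windows have $n_Q\ge2$. They contribute $ChL\,r^{1-(\nu-1/2)(1-1/\rho_*)}$, which is at most $Cr$ by the hypothesis of that case. \qed

\subsection{Proof of the lower bounds}\label{sec:lower}

We use Assouad's lemma \cite[Section 2.7.2]{Tsy} in the following form. Suppose that the functions $f_\omega=f_0+\sum_i\omega_iu_i$, $\omega_i\in\{0,1\}$, all belong to $\cF$, that the $u_i$ have disjoint supports, and that $\|Ku_i\|\le C\eps$. Then
\[
\cR_\eps(\cF)\ge c\sum_i\|u_i\|_2^2 .
\]
Our $u_i$ are supported in $\frac12B^d$, so by \eqref{K2} it is enough to check $\|u_i\|_{(-\nu)}\le C\eps$. Part 2 follows from part 1, because $\cF_1\subset\cF_m^\times$.

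\subsubsection{The smooth part}

Choose a dyadic $l$ with $l^{\beta+\nu+d/2}\asymp\eps$. Take $f_0=0$ and $u_i=cl^{\beta+d/2}\varphi_{\lambda_i}$, for about $cl^{-d}$ wavelets of size $l$ with disjoint supports. By \eqref{sob} this gives the classical bound $cl^{2\beta}\asymp\eps^{4\beta/(2\beta+2\nu+d)}$.

\subsubsection{One edge}

Let $\delta=\delta_\eps(\rho_*)$ and $w=\delta^{1/\rho_*}$. In the rest of \S\ref{sec:lower}, $h$ stands for $\delta^{1/\alpha}$. Write $x=(y,s)\in\bR^{d-1}\times\bR$, with dual variables $(\eta,\xi)$. Choose about $ch^{1-d}$ disjoint balls $B(y_i,h)$ in $\{|y|<1/4\}$. For $b\in C_c^\infty(\{|y|<1\})$ with small $C^N$ norm put
\[
\gamma_i(y)=\delta\,b\big((y-y_i)/h\big),\qquad v_i=\ONE_{\{s<\gamma_i\}}-\ONE_{\{s<-\gamma_i\}} .
\]
The set $G_\omega=\{s<\sum_i(2\omega_i-1)\gamma_i\}$ is a domain, and $\ONE_{G_\omega}=\ONE_{G_0}+\sum\omega_iv_i$. Moreover $\|v_i\|_1=\|v_i\|_2^2=2\|b\|_1h^{d-1}\delta$. Let $\zeta$ be a small multiple of a smooth cut-off supported in $\frac34B^d$, equal to a constant $c_0>0$ on $\frac12B^d$.

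By Plancherel's formula in $y$, $\int|\hat v_i(\eta,\xi)|^2d\eta\le Ch^{d-1}\delta^2$ for every $\xi$. We use this for $|\xi|\le1/\delta$, and Plancherel's formula in $x$ for $|\xi|>1/\delta$. We obtain
\begin{equation}\label{J}
\iint|\hat v_i|^2\min(w,|\xi|^{-1})^{2\nu}
\le Ch^{d-1}\delta^2\Big(w^{2\nu-1}+\int_{1/w}^{1/\delta}\xi^{-2\nu}d\xi+\delta^{2\nu-1}\Big)\le C\eps^2 .
\end{equation}
The last step is the definition of $\delta$: the bracket is at most $Cw^{2\nu-1}$ if $\nu>1/2$, and at most $CL$ if $\nu=1/2$. It remains to remove the low frequencies.

\emph{Suppose $\alpha\le\beta+1$}, so that $w=h$. Let $b$ range over a fixed small sphere in a fixed subspace of $C_c^\infty(\{|y|<1\})$ of large finite dimension. The moments of $v_i$ of degree less than $N$ are continuous odd functions of $b$. By the Borsuk--Ulam theorem they all vanish for some $b$ on the sphere, and by translation the same $b$ works for all $i$. Then $|\hat v_i(\eta,\xi)|\le Ch^{d-1}\delta\,(h|(\eta,\xi)|)^N$. Hence the region $|(\eta,\xi)|\le1/h$ contributes at most $Ch^{d-1}\delta^2h^{2\nu-1}\le C\eps^2$ to $\|v_i\|^2_{(-\nu)}$. The complement is covered by \eqref{J}. We take $f_\omega=\zeta\ONE_{G_\omega}$, so that $u_i=c_0v_i$.

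\emph{Suppose $\alpha>\beta+1$}, so that $w\le h$ and $\delta=w^{\beta+1}$. Fix $b\ne0$, and fix $k\in C_c^\infty(-1,1)$ with integral one and vanishing moments of degrees $1,\dots,N$. Let $\tilde v_i$ be the convolution of $v_i$, in the variable $s$, with $w^{-1}k(s/w)$:
\[
\tilde v_i(y,s)=\frac{\gamma_i(y)}w\int_{-1}^1k\Big(\frac{s-t\gamma_i(y)}w\Big)dt .
\]
Then $|\partial^j\tilde v_i|\le Cw^{\beta-|j|}$ for $|j|\le N$, so $\sum\omega_i\tilde v_i$ is bounded in $C^\beta$. Thus $f_\omega=\zeta(\ONE_{G_\omega}-\sum\omega_i\tilde v_i)$ belongs to $\cF_1$, and $u_i=c_0(v_i-\tilde v_i)$. Since
\[
|1-\hat k(w\xi)|\,|\xi|^{-\nu}\le C\min(w,|\xi|^{-1})^\nu ,
\]
\eqref{J} gives $\|u_i\|_{(-\nu)}\le C\eps$.

In both cases $|u_i|\ge c_0/2$ wherever $v_i\neq0$, so $\sum\|u_i\|_2^2\ge c\delta$. This proves the lower bound in part 1.

\subsubsection{Several edges}\label{sec:several}

Now let $\delta=\delta_\eps(1)$, so that $h^{d-1}\delta^{1+2\nu}=\eps^2$. Define $\gamma_i$ and $\zeta$ as above, with a fixed $b\ge0$, $b\ne0$. For $a\in\{0,1\}$ put
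\[
U_a(t)=\sum_{\substack{0\le j\le2m-1\\ j\equiv a\ (2)}}\binom{2m-1}{j}\ONE_{\{t>j\}},\qquad U=U_1-U_0 .
\]
Each $U_a$ rises from $0$ to $2^{2m-2}$ in $m$ jumps. Let $f_\omega=\zeta\,U_{\omega_i}(s/\gamma_i(y))$ where $\gamma_i(y)>0$, and $f_\omega=2^{2m-2}\zeta\,\ONE_{\{s>0\}}$ where all the $\gamma_i$ vanish.

To see that $f_\omega\in\cF_m$, consider the domains
\[
G_k=\Big\{s>\sum_it_k^{\omega_i}\gamma_i(y)\Big\},\qquad t_k^0=2k-2,\quad t_k^1=2m+1-2k,\quad 1\le k\le m .
\]
Over a ball with $\omega_i=0$, the set of indices $k$ with $x\in G_k$ is an initial segment of $\{1,\dots,m\}$. Over a ball with $\omega_i=1$ it is a final segment. Only the empty set and the full set are both, and $U_0$, $U_1$ take the same values there. Hence $f_\omega$ is a constant multiple of $\zeta$ on each cell.

Here $u_i=c_0U(s/\gamma_i(y))$, and $\sum\|u_i\|_2^2\asymp\delta$. We have $|\hat U(\xi)|=|1-e^{-i\xi}|^{2m-1}/|\xi|$. The integral $\int|\hat U|^2|\xi|^{-2\nu}d\xi$ is therefore finite, because $2\nu<4m-3$. Bounding the Sobolev weight by $|\xi|^{-2\nu}$ and applying Plancherel's formula in $y$, we get, for all real $a_i$,
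\begin{equation}\label{bessel}
\Big\|\sum_ia_iu_i\Big\|_{(-\nu)}^2\le C\sum_ia_i^2\int\gamma_i^{1+2\nu}dy\le C\eps^2\sum_ia_i^2 .
\end{equation}
Assouad's lemma gives the lower bound in part 3. Theorem~\ref{thm:main} is proved. \qed

\subsection{Adaptation}

Write $\wedge$ for the coordinatewise minimum of pairs $(\alpha,\beta)$, and $\le$ for the coordinatewise order.

\begin{theorem}\label{thm:adapt}
Fix $m$, $M$ and one of the three cases of Theorem~\ref{thm:main}. Let $\Theta$ be a compact set of pairs $(\alpha,\beta)$, stable under $\wedge$, on which the hypotheses of that case hold. In cases 1 and 2 with $\nu>1/2$, assume also that $\beta\ge\alpha-1$ on $\Theta$. Then a single estimator attains the minimax rate, up to a constant, for all $(\alpha,\beta)\in\Theta$.
\end{theorem}

For the planar Radon transform and for the X-ray transform, $\Theta$ may be any compact rectangle in $(1,\infty)\times(0,\infty)$.

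\begin{proof}
Let $r(p)$ be the rate at $p\in\Theta$. Under our assumptions it is the maximum of a nonincreasing function of $\alpha$ and a nonincreasing function of $\beta$. Hence $r(p\wedge q)=\max\{r(p),r(q)\}$.

Cover $\Theta$ by $CL^2$ closed squares of side $1/L$. Take the least point of $\Theta$ in each square that meets it, and close this finite set under $\wedge$. The resulting grid has at most $CL^4$ points. Each $p\in\Theta$ has a grid point $p_0\le p$ with $r(p_0)\le Cr(p)$.

The class with parameters $(p,M)$ is contained in the class with parameters $(q,CM)$ when $q\le p$. Let $\hat f_q$ be the estimator built for the latter, and let $C_0$ be a common constant in \eqref{prob}. Call a grid point $q$ admissible if $\|\hat f_q-\hat f_{q'}\|_2^2\le4C_0r(q')$ for all grid points $q'\le q$. The least grid point is always admissible. Select an admissible $\hat p$ with the smallest rate.

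Let $f$ belong to the class with parameter $p$. With probability at least $1-CL^4\eps^2$ we have $\|\hat f_q-f\|_2^2\le C_0r(q)$ for all grid points $q\le p_0$. Then $p_0$ is admissible, so $r(\hat p)\le r(p_0)$ and $r(\hat p\wedge p_0)=r(p_0)$. Comparing $\hat f_{\hat p}$ and $f$ with $\hat f_{\hat p\wedge p_0}$ gives $\|\hat f_{\hat p}-f\|_2^2\le9C_0r(p_0)$. On the remaining event the error is bounded.
\end{proof}

\subsection{Comparison with thresholding}

Let $\{\phi_j\}$ be a tight frame, normalized by $\sum_j|\langle f,\phi_j\rangle|^2=\|f\|_2^2$ for $f\in\bL^2(B^d)$. Let $\sigma_j=\eps\inf\{\|g\|:K^*g=\phi_j\text{ on }B^d\}\in[0,\infty]$ be the noise level of the $j$th empirical coefficient. The \emph{ideal risk}
\[
I(f)=\sum_j\min\big(|\langle f,\phi_j\rangle|^2,\sigma_j^2\big)
\]
is the squared coefficient error of an oracle which knows which coefficients to keep. It is the benchmark through which thresholding estimators are analyzed in \cite{CD,CEGL,GL}.

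\begin{proposition}\label{prop:frame}
For every tight frame, possibly depending on $\eps$,
\[
\sup_{f\in\cF_1}I(f)\ge c\,\delta_\eps(1),
\]
with $c$ independent of the frame.
\end{proposition}

Thus on images with one edge the oracle pays the price of several touching edges. For the Radon transform with $\alpha=\beta=2$ this is $\eps^{4/5}$ against the minimax rate $\eps^{4/5}L^{-2/5}$ in the plane, and $\eps^{1/2}$ against $\eps^{4/7}$ in space.

\begin{proof}
Fix $m>(2\nu+3)/4$, take the $u_i$ of \S\ref{sec:several}, and let $u=\sum\pm u_i$ with independent fair signs. For any set $J$ of indices, $\sum_{i\in J}u_i$ is a combination, with binomial coefficients, of the $2m$ functions $\zeta\ONE_{\{s>k\sum_{i\in J}\gamma_i\}}$, $0\le k\le2m-1$. These belong to $\cF_1$. Since $I(f\pm g)\le2I(f)+2I(g)$, we have $I(u)\le C\sup_{\cF_1}I$.

Put $s_j^2=\sum_i|\langle u_i,\phi_j\rangle|^2$. By \eqref{bessel}, \eqref{K2} and duality, $s_j\le C\sigma_j$. By the Paley--Zygmund inequality, $|\langle u,\phi_j\rangle|^2\ge s_j^2/2$ with probability at least $1/12$. Therefore
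\[
\bE I(u)\ge c\sum_js_j^2=c\sum_i\|u_i\|_2^2\ge c\,\delta_\eps(1).\qedhere
\]
\end{proof}

\section{Application to fan beam tomography}

Let $d=2$. In a fan beam scanner a ray is described by the position $\theta_1\in[0,2\pi)$ of the source and an angle $\theta_2\in[-\pi/2,\pi/2)$. As in \cite{KKLPP}, it is the line with normal angle $\theta_1-\theta_2$ and offset $s=\sin\theta_2$, so that $d\mu=d\theta_1d\theta_2$. Divide each of the two intervals into $\sqrt n$ equal parts, where $n$ is a square, and choose a ray $\ell_k$ in each of the $n$ resulting boxes. We observe
\[
Y_k=Rf(\ell_k)+Z_k,\qquad 1\le k\le n,
\]
with independent standard Gaussian $Z_k$. We assume that the object stays away from the sources, and restrict each class to the images which vanish outside $\frac34B^2$.

The Radon transform of an image with edges need not be continuous, so we do not appeal to general equivalence theorems between regression and white noise. Instead we show that the discretization error satisfies \eqref{Delta}.

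\begin{theorem}\label{thm:fan}
Let $\alpha>1$ and $\beta\ge1$. In the fan beam model the minimax mean squared error is of exact order
\begin{align*}
(n\log n)^{-\frac\alpha{2\alpha+1}}+n^{-\frac{2\beta}{2\beta+3}}&\qquad\text{over }\cF_1\text{ and }\cF_m^\times,\\
n^{-\frac\alpha{2\alpha+1}}+n^{-\frac{2\beta}{2\beta+3}}&\qquad\text{over }\cF_m,\ m\ge2 .
\end{align*}
These rates are attained adaptively for $(\alpha,\beta)$ in any compact rectangle of $(1,\infty)\times[1,\infty)$.
\end{theorem}

\begin{proof}
Put $\eps^2=2\pi^2/n$, and let $R_nf$ be the function equal to $Rf(\ell_k)$ on the $k$th box. In the white noise model with drift $R_nf$, the averages over the boxes are sufficient and have the law of $(Y_k)$. The two experiments are therefore equivalent.

Let $u$ be bounded by $C$ and vanish outside $\frac34B^2$. Let $\Gamma$ be a closed subset of a union of at most $2m$ edges, contained in a ball of radius $t\in[\eps,1]$. Suppose that $|u(x)-u(x')|\le C|x-x'|$ whenever the segment $[x,x']$ misses $\Gamma$. We claim that
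\begin{equation}\label{disc}
\|R_nu-Ru\|^2\le C\eps^2(1+tL).
\end{equation}
Two rays in the same box can be parametrized by arclength so that corresponding points in the unit disc are within $C\eps$ of each other. Hence
\[
|R_nu-Ru|\le C\eps+CR\ONE_{\Gamma'},\qquad \Gamma'=\Gamma_{C\eps}\cap\tfrac45B^2 .
\]
The density of $\mu$ is bounded on the lines which meet $\Gamma'$, and the unweighted operator $R^*R$ has kernel $2|x-x'|^{-1}$. By \eqref{tube}, $|\Gamma'|\le Ct\eps$. Applying \eqref{tube} on dyadic annuli gives $\int_{\Gamma'}|x-x'|^{-1}dx'\le C\eps L$ for $x\in\Gamma'$. Thus $\|R\ONE_{\Gamma'}\|^2\le Ct\eps^2L$, which proves \eqref{disc}.

Since $\beta\ge1$, \eqref{disc} applies to $u=f$ with $t=1$. So $\Delta=R_nf-Rf$ satisfies \eqref{Delta}. The upper bounds follow from \eqref{prob}, and adaptation from the proof of Theorem~\ref{thm:adapt}.

The images of \S\ref{sec:lower} vanish outside $\frac34B^2$. Each perturbation $u_i$ satisfies the hypotheses of \eqref{disc} with $t\le\eps^c$; here $\beta\ge1$ makes the smooth bumps and the $\tilde v_i$ uniformly Lipschitz. Hence $\|R_nu_i\|\le\|Ru_i\|+C\eps\le C\eps$, and Assouad's lemma gives the same lower bounds as before.
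\end{proof}

In particular, for phantoms made of ellipses which are disjoint, nested or cross transversally, the error is $O((n\log n)^{-\alpha/(2\alpha+1)})$ for every fixed $\alpha$ to which the estimator is tuned, taking $\beta\ge3/2$. The linear bound of \cite{KKLPP} corresponds to $n^{-1/4}$.

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:norm}}

A wavelet coefficient of size $t<1$ is bounded by the $\bL^2$ norm of the function on the supporting cube. If the function is $N$ times continuously differentiable there, it is also bounded by $Ct^{N+d/2}$ times the supremum of its derivatives of order $N$. We use the first bound on the cubes which meet $\Sigma$ and the second on the others. With \eqref{tube} this gives
\begin{equation}\label{a1}
|v|_t^2\le C\|v\|^2_{\bL^2(\Sigma_{Ct})}+Cl^d(t/l)^{2N}\le Cl^{d-1}t,\qquad t\le l .
\end{equation}
By Proposition~\ref{prop:sub}(i) and \eqref{tube},
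\begin{equation}\label{a2}
\|S_wv-v\|_2^2\le Cl^{d-1}w .
\end{equation}
The derivatives of order $N$ of $S_wv$ are at most $Cw^{-N}$ on $\Sigma_{17w}$ and at most $Cl^{-N}$ elsewhere. Therefore
\begin{equation}\label{a3}
|S_wv|_t^2\le Cl^{d-1}w(t/w)^{2N}+Cl^d(t/l)^{2N}\le Cl^{d-1}w(t/w)^{2N},\qquad t<w .
\end{equation}
For the sizes $t>l$ we use $\|S_wv\|_2^2\le Cl^d$. Then \eqref{sob} gives
\[
\|S_wv\|_{(\nu)}^2\le Cl^{d-2\nu}+Cl^{d-1}\sum_{w\le t\le l}t^{1-2\nu}+Cl^{d-1}w^{1-2\nu},
\]
which proves \eqref{norm1}.

For \eqref{norm2}, put $k(t,w)=\min(t/w,w/t)^{1/2}$. By \eqref{a2} for $t\ge w$ and \eqref{a3} for $t<w$,
\[
t^{-1/2}|\psi|_t\le\ONE_{\{t\ge w_1\}}\,t^{-1/2}|v|_t+Cl^{(d-1)/2}\,\frac1n\sum_wk(t,w).
\]
The matrix $k$ has bounded row and column sums. The squares of the last term therefore add up to at most $Cl^{d-1}/n$.

It remains to bound $\sum_{t\ge w_1}t^{-1}|v|_t^2$. We have $\|v\|_2^2\le C\|V\|_2^2+Cl^{d+2\beta}$. So the sizes $t\ge\max(w_1,l^{1+\beta})$ contribute at most $C\|V\|_2^2/w_1+Cl^{d-1+\beta}$. For $w_1\le t<l^{1+\beta}$, the first inequality in \eqref{a1} gives
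\[
t^{-1}|v|_t^2\le C\big(\|V\|_2^2/t+l^{d-1+2\beta}+l^{d-2}t\big).
\]
Summing over these $t$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:net}}

Let $\partial G$ meet $Q^*$. One of the coordinate vectors satisfies the hypothesis of (G). Hence $G$ coincides in $Q^*$ with one side of the graph of a function $\gamma$, defined on the projection of $Q^*$, with $\|\gamma\|_{C^\alpha}\le C$. Place the origin at the center of $Q^*$ and write
\[
\gamma(y)=p(y)+h^\alpha\gamma_1(y/h),
\]
where $p$ is the Taylor polynomial of $\gamma$. The coefficients of $p$ are bounded, and $\gamma_1$ is bounded in $C^\alpha$ on a fixed ball of $\bR^{d-1}$.

The polynomials $p$ fall into at most $r^{-C}$ classes of diameter $r/2$ in the sup norm. By the theorem of Kolmogorov and Tikhomirov \cite{KolT}, a bounded set in $C^\alpha$ on such a ball has entropy at most $Ct^{-\kappa}$ at accuracy $t$ in the sup norm. So the remainders fall into at most
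\[
\exp\big(C(h^\alpha/r)^\kappa\big)=\exp\big(Ch^{d-1}r^{-\kappa}\big)\le\exp(CL)
\]
classes of diameter $r/2$.

Classify the domains by the coordinate vector, the side of the graph and these two classes. Let $\cN_Q$ contain one domain from each nonempty class. If $G$ and $\tilde G$ are in the same class, a point of $(G\triangle\tilde G)\cap Q^*$ lies between the two graphs, hence within distance $r$ of $\partial\tilde G$. \qed

\end{document}
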